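\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{art}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ical}{{\mathscr I}}
\newcommand{\Jcal}{{\mathscr J}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On Nakamaye's theorem for nef b-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

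\begin{abstract}
Nakamaye's theorem describes the augmented base locus of a nef divisor by intersection numbers. We determine when it extends to nef b-divisors, which are limits of nef divisors on birational models of a normal projective variety $X$. Along curves and divisors, we prove the extension with a bound independent of the birational model. Our main result is that it fails along every subvariety of dimension between $2$ and $\dim X-2$. These results hold in any characteristic. Over $\C$, we also show that the theorem of Collins and Tosatti on K\"ahler currents does not extend to prescribed singularities, even if the singularity is prescribed at a single point.

\bigskip

\noindent
MSC: Primary 14C20; Secondary 14E05, 32U40
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Nakai--Moishezon criterion, a nef divisor $P$ on a projective variety is ample if it has positive degree on every subvariety. Nakamaye \cite{Nak00} found a local form of this criterion on smooth complex varieties: the augmented base locus $\mathbf B_+(P)$ is the union of the subvarieties $V$ with $(P^{\dim V}\cdot V)=0$. The essential point is that $P$ has degree zero on every irreducible component of $\mathbf B_+(P)$. The theorem was extended to positive characteristic by Cascini, McKernan and Musta\c t\u a \cite{CMM14}, to projective schemes over any field by Birkar \cite{Bir17}, and to $(1,1)$-classes by Collins and Tosatti \cite{CT15}.

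For divisors which are not nef, degrees have to be replaced by restricted volumes. Ein, Lazarsfeld, Musta\c t\u a, Nakamaye and Popa \cite{ELMNP09} proved that, on a smooth complex variety, the restricted volume of $D'$ along a component of $\mathbf B_+(D)$ tends to zero as $D'$ tends to $D$. For $\Q$-Cartier divisors on normal varieties, the vanishing at $D$ itself is due to Boucksom, Cacciola and Lopez \cite{BCL14}.

Nef b-divisors provide a common framework for these results. The positive part of a big divisor is a nef b-divisor \cite{BFJ09}, and Dang and Favre \cite{DF22} developed an intersection theory for such objects. They also record the singularities of semipositive metrics \cite{BBHdJ22}. In this setting, restricted volumes were studied by Darvas and Xia \cite{DX24} and by Xia \cite{Xia26}.

Both sides of Nakamaye's theorem therefore make sense for a nef b-divisor, and one is led to ask whether they still agree. Since a nef b-divisor is a limit of nef divisors on higher and higher models, this asks whether Nakamaye's theorem is uniform with respect to blowing up. It is thus a birational form of the effectivity problem discussed by Tosatti \cite{Tos18}. The results above cover nef divisors on a fixed model and positive parts of divisors. We know of no treatment of the general question, and the goal of this paper is to answer it.

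Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field $k$. Let $Z$ be a subvariety of dimension $d$ with $0<d<n$ and with generic point $\eta$. We fix an ample Cartier divisor $A$ whose support does not contain $Z$. A $\Q$-Cartier $\Q$-divisor $P$ on a birational model of $X$ is called \emph{admissible} if the model is isomorphic to $X$ near $\eta$ and if $\eta$ is not in the support of $P$. Using the strict transform of $Z$, we get the intersection number $(P^d\cdot Z)$. We denote by $\mu_Z(P)$ the supremum of the rational $t>0$ such that $\eta$ is outside the stable base locus of $P-tA$, and we set $\mu_Z(P)=0$ if there is no such $t$. Then $\mu_Z(P)>0$ if and only if $\eta\notin\mathbf B_+(P)$.

An \emph{admissible nef b-divisor} $\bD$ is a decreasing limit of admissible nef divisors. The numbers $(\bD^d\cdot Z)$ and $\mu_Z(\bD)$ are defined by passing to the limit. We call $Z$ \emph{isolated} for $\bD$ if, for some $t_0>0$, the sections of a multiple of $\bD-t_0A$ have no common zero outside $Z$ in a neighborhood of $\eta$. Details are given in Section \ref{section b-divisors}. Nakamaye's theorem is the implication
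\[
Z \text{ is isolated for }\bD\ \text{ and }\ (\bD^d\cdot Z)>0\quad\Longrightarrow\quad \mu_Z(\bD)>0
\]
in the case where $\bD$ is a divisor on one model. Our first result gives this implication in a quantitative form for curves and divisors.

\begin{thm}\label{uniform theorem}
Assume that $d=1$ or $d=n-1$. Let $\bD$ be an admissible nef b-divisor for which $Z$ is isolated and let $P_0$ be an admissible divisor. Then there is $\gamma>0$ such that
\[
\mu_Z(P)\geq \gamma\,(P^d\cdot Z)
\]
for every admissible nef divisor $P$, on any model of $X$, with $\bD\leq P\leq P_0$.
\end{thm}

The theorems of Nakamaye and of \cite{ELMNP09} hold for components of every dimension, so one might expect that the assumption on $d$ can be removed. Our main result says that it cannot be removed for any pair $(X,Z)$.

\begin{thm}\label{main theorem}
The following conditions on $Z\subset X$ are equivalent:
\begin{itemize}
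\item[(a)] $Z$ is a curve or a divisor;
\item[(b)] every admissible nef b-divisor $\bD$ with $(\bD^d\cdot Z)>0$ for which $Z$ is isolated satisfies $\mu_Z(\bD)>0$.
\end{itemize}
\end{thm}

In particular, the above implication always holds in dimension at most three, and it fails on every normal projective variety of dimension at least four.

Theorem \ref{uniform theorem} is proved in Section \ref{section curves and divisors} by gluing nef b-divisors. The counterexamples are constructed in Section \ref{section counterexample}. Their origin is an elementary polynomial identity in two normal directions (Lemma \ref{identity}). It provides divisorial valuations along which we can impose a high order of vanishing at a small cost for the degree on $Z$. Once an ample divisor is subtracted, the same conditions force all sections to vanish on $Z$.

In dimension four, the basic example is obtained by blowing up over one point only. This leads to the following analytic statement, proved in Section \ref{section currents}. The main step in \cite{CT15} produces, from K\"ahler currents as in (a) and (b) below, a K\"ahler current which is smooth at the general point of $Z$. Part (c) shows that this step cannot preserve a prescribed singularity.

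\begin{thm}\label{analytic theorem}
Let $X=(\PP^1_\C)^4$, let $Z=(\PP^1_\C)^2\times\{(0,0)\}$ and let $L=\Ocal(1,1,2,2)$. There is a closed positive $(1,1)$-current $T\in c_1(L)$, with continuous potentials outside one point, such that:
\begin{itemize}
\item[(a)] some K\"ahler current in $c_1(L)$ is more singular than $T$ and smooth outside $Z$;
\item[(b)] some K\"ahler current in $c_1(L|_Z)$ with analytic singularities is more singular than $T|_Z$;
\item[(c)] every K\"ahler current in $c_1(L)$ which is more singular than $T$ has positive Lelong number at every point of $Z$.
\end{itemize}
\end{thm}

Our b-divisors are not constructed as positive parts of divisors on $X$. They do not decide whether the limit theorem of \cite{ELMNP09} holds on singular varieties.

\subsection{Terminology}
The field $k$ may have any characteristic. Varieties and curves are integral, and subvarieties are closed. Unless it is called prime or Weil, a divisor is a $\Q$-Cartier $\Q$-divisor. We use the same symbol for a divisor and for its pull-back to a birational model. The volume of a divisor is denoted by $\vol$. We use its standard properties from \cite[\S 2.2]{Laz04}. A current is \emph{more singular} than another one if its local potentials are smaller up to an additive constant.

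\section{Nef b-divisors along a subvariety}\label{section b-divisors}

We first recall b-divisors and prove a gluing lemma. Then we introduce the two invariants of a nef b-divisor along $Z$ and check that they do not depend on the chosen approximation.

\begin{art}\label{b-divisors}
A \emph{model} of $X$ is a normal projective variety $Y$ with a birational morphism $Y\to X$. A \emph{prime divisor over $X$} is a prime divisor $E$ on a model, identified with the valuation $\ord_E$ of $k(X)$. A \emph{b-divisor} $\bD$ is a family of real numbers $\ord_E(\bD)$, indexed by the prime divisors over $X$, with only finitely many non-zero entries on each model $Y$. These entries form a Weil divisor $\bD_Y$. Inequalities, maxima and limits of b-divisors are taken coefficientwise.

A divisor on a model $Y$ defines a b-divisor by pull-back. Such a b-divisor is called \emph{Cartier}, and we say that it is \emph{determined on $Y$}. It is \emph{nef} if the divisor on $Y$ is nef.

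A non-zero coherent fractional ideal $\fa$ on $Y$ defines the Cartier b-divisor $\Div(\fa)$ with coefficients $\ord_E(\fa)$. It is determined on the normalized blow-up of $\fa$. Note that $-\Div(\fa)$ is relatively nef over $Y$, and it is nef if $\fa$ is generated by global sections. If $lP$ and $lQ$ are Cartier divisors on $Y$, then
\begin{equation}\label{maximum}
\max(P,Q)=-\tfrac1l\Div\bigl(\Ocal_Y(lP)+\Ocal_Y(lQ)\bigr).
\end{equation}
Hence the maximum of two Cartier b-divisors is Cartier.
\end{art}

\begin{art}
Let $Y$ be a model. A relation between b-divisors holds \emph{over} an open subset $U\subset Y$ if it holds at all prime divisors whose center on $Y$ meets $U$. A Cartier b-divisor is \emph{nef over} a closed subset $S\subset Y$ if, on a model above $Y$ on which it is determined, it has non-negative degree on all curves mapping into $S$.
\end{art}

The next lemma is an algebraic version of the gluing of plurisubharmonic functions by a maximum. For the corresponding property of semipositive model metrics, see \cite[Proposition 3.12]{GM19}.

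\begin{lem}\label{gluing}
Let $Y$ be a model, let $S\subset Y$ be closed and let $U\subset Y$ be an open neighborhood of $S$. Let $Q$ and $Q'$ be Cartier b-divisors such that $Q$ is nef, $Q'$ is nef over $S$, and $Q'\leq Q$ over $U\setminus S$. Then there is a nef Cartier b-divisor $R$ with $R=\max(Q,Q')$ over $U$ and $R=Q$ over $Y\setminus S$.
\end{lem}

\begin{proof}
We may assume that $Q$, $Q'$ and their maximum are determined on $Y$. The divisors $B:=\max(Q,Q')-Q$ and $B':=\max(Q,Q')-Q'$ are effective. Their supports are disjoint, because a prime divisor over $Y$ centered at a common point would have positive coefficient in both of them.

The support of $B|_U$ is contained in $S$, so $B|_U$ extends by zero to an effective divisor $B_S$ on $Y$. We set $R:=Q+B_S$. If a curve $C$ is not contained in the support of $B_S$, then $(R\cdot C)\geq (Q\cdot C)\geq0$. Otherwise, $C$ lies in $S$ and is disjoint from $B'$. Then $R=Q'$ near $C$ and $(R\cdot C)=(Q'\cdot C)\geq0$.
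\end{proof}

\begin{art}\label{admissible}
A \emph{$Z$-model} is a model $Y\to X$ which is an isomorphism over a neighborhood of $\eta$. We write $Z_Y$ for the strict transform of $Z$. A Cartier b-divisor $P$ is \emph{admissible} if it is determined on a $Z$-model $Y$ by a divisor whose support does not contain $Z_Y$. As in the introduction, we then simply speak of an admissible divisor. The admissible divisors form a $\Q$-vector space. The numbers
\[
(P^d\cdot Z):=(P_Y^d\cdot Z_Y),\qquad \vol(P|_Z):=\vol(P_Y|_{Z_Y})
\]
do not depend on $Y$, and they agree if $P$ is nef. If $P\leq Q$ are admissible, then $\vol(P|_Z)\leq\vol(Q|_Z)$.

The image in $X$ of the support of $P_Y$ is a closed set not containing $\eta$. Hence there is an effective very ample divisor $H$ on $X$, not containing $Z$, with $P\leq H$.
\end{art}

\begin{definition}
An admissible divisor $P$ is \emph{free at $Z$} if there are an integer $r\geq1$ and a unit $f\in\Ocal_{X,\eta}^\times$ with $\Div(f)+rP\geq0$. We set
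\[
\mu_Z(P):=\sup\bigl(\{0\}\cup\{t\in\Q_{>0}\mid P-tA\text{ is free at }Z\}\bigr).
\]
\end{definition}

Freeness at $Z$ is preserved by sums, by positive rational multiples and by passing to a larger admissible divisor. An admissible divisor which is ample on a $Z$-model is free at $Z$.

\begin{lem}\label{properties of mu}
Let $P$ and $Q$ be admissible divisors.
\begin{itemize}
\item[(a)] There is $c\in\Q_{>0}$ such that $cA-Q$ is free at $Z$. For all $\ve\in\Q_{>0}$, we then have $\mu_Z(P+\ve Q)\leq\mu_Z(P)+c\ve$.
\item[(b)] If $Q$ is nef and $Q+tA\leq P$ for some $t\in\Q_{>0}$, then $\mu_Z(P)\geq t$.
\item[(c)] If $P$ is nef, then $(P^d\cdot Z)\geq\mu_Z(P)^d\,(A^d\cdot Z)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), we choose $H\geq Q$ as in \ref{admissible} and $c$ such that $cA-H$ is ample. If $P+\ve Q-tA$ is free at $Z$, then adding $\ve(cA-Q)$ shows the same for $P-(t-c\ve)A$.

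For (b), let $G$ be an admissible ample divisor on a $Z$-model determining $Q$. Then $Q+\ve G$ is ample, so $\mu_Z(P+\ve G)\geq t$. We let $\ve$ tend to zero and use (a).

Finally, if $P-tA$ is free at $Z$, then a multiple of its restriction to $Z_Y$ has a non-zero section. This gives (c).
\end{proof}

\begin{definition}\label{definition nef b-divisor}
A b-divisor $\bD$ is an \emph{admissible nef b-divisor} if it is the limit of a decreasing net $(P_i)$ of admissible nef divisors. We set
\[
(\bD^d\cdot Z):=\inf_i\,(P_i^d\cdot Z),\qquad \mu_Z(\bD):=\inf_i\mu_Z(P_i).
\]
We call $Z$ \emph{isolated} for $\bD$ if there are $t_0\in\Q_{>0}$, an integer $m\geq1$ and non-zero $f_1,\dots,f_s\in\Ocal_{X,\eta}$ such that
\[
\Div(f_j)+m(\bD-t_0A)\geq0\qquad(j=1,\dots,s)
\]
and such that the ideal $(f_1,\dots,f_s)$ contains a power of the maximal ideal of $\Ocal_{X,\eta}$.
\end{definition}

\begin{prop}\label{independence}
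The numbers $(\bD^d\cdot Z)$ and $\mu_Z(\bD)$ are the infima of $(P^d\cdot Z)$ and $\mu_Z(P)$ over all admissible nef divisors $P\geq\bD$. In particular, they depend only on $\bD$.
\end{prop}

\begin{proof}
Let such a $P$ be determined on the $Z$-model $Y$ and fix an index $i_0$. Only finitely many prime divisors $E$ of $Y$ satisfy $\ord_E(P_{i_0})>\ord_E(P)$, and none of them contains $Z_Y$. We choose an effective Cartier divisor $G$ on $Y$ which contains them but not $Z_Y$. For $\ve\in\Q_{>0}$, we have $(P_i)_Y\leq P_Y+\ve G$ for all sufficiently large $i$.

The negativity lemma \cite[Lemma 3.39]{KM98}, which is valid in any characteristic, says that a divisor $B$ on a model above $Y$ is effective if $-B$ is relatively nef and the push-forward of $B$ is effective. We apply it to $B=P+\ve G-P_i$ and get $P_i\leq P+\ve G$. Therefore
\[
(P_i^d\cdot Z)\leq\vol((P+\ve G)|_Z),\qquad\mu_Z(P_i)\leq\mu_Z(P+\ve G).
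\]
The claim follows for $\ve\to0$ from the continuity of the volume and from Lemma \ref{properties of mu} (a).
\end{proof}

\begin{rem}
By Lemma \ref{properties of mu} (c), $\mu_Z(\bD)>0$ always implies $(\bD^d\cdot Z)>0$. Suppose that $\bD=P$ is determined on a $Z$-model $Y$. Applying Lemma \ref{properties of mu} (a) to an ample divisor on $Y$, we see that the stable base locus of $P-tA$ agrees with $\mathbf B_+(P_Y)$ near $\eta$ for small $t>0$. Hence $Z$ is isolated if and only if $Z_Y$ is not strictly contained in an irreducible component of $\mathbf B_+(P_Y)$. In this case, the converse implication is Nakamaye's theorem.
\end{rem}

\section{Curves and divisors}\label{section curves and divisors}

In this section, we prove Theorem \ref{uniform theorem}. In both cases, we start from a nef b-divisor which has the required positivity but is singular along $Z$. We remove this singularity by Lemma \ref{gluing}.

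\begin{art}\label{setup}
Let $t_0$, $m$ and $f_1,\dots,f_s$ be as in Definition \ref{definition nef b-divisor}. Let $\ff$ be the fractional ideal on $X$ generated by the $f_j$ and set $M:=-\frac1m\Div(\ff)$. This is a nef Cartier b-divisor with $M+t_0A\leq\bD$. We consider admissible nef divisors $P$ with
\begin{equation}\label{sandwich}
M+t_0A\leq P\leq P_0.
\end{equation}
The numbers $(P^d\cdot Z)$ are bounded by $\vol(P_0|_Z)$. To prove Theorem \ref{uniform theorem}, it is therefore enough to find $\kappa\in\Q_{>0}$, independent of $P$, such that
\begin{equation}\label{goal}
\mu_Z(P)\geq\frac{\theta t_0}{1+\theta}\qquad\text{for}\qquad\theta:=\frac{(P^d\cdot Z)}{\kappa}.
\end{equation}
We may assume $\theta>0$.
\end{art}

\begin{prop}\label{curves}
If $Z$ is a curve, then there is $\kappa$ such that \eqref{goal} holds for all $P$ as in \ref{setup}.
\end{prop}

\begin{proof}
Let $F$ be an effective Cartier divisor on $X$, not containing $Z$, with $\ff\subset\Ocal_X(F)$. Let $\ff'/\ff$ be the subsheaf of $\Ocal_X(F)/\ff$ formed by the sections with support in $Z$. Then $\ff'=\ff$ outside $Z$. Since $\ff_\eta$ contains a power of the maximal ideal, we have $\ff'_\eta=\Ocal_{X,\eta}$. Hence $M':=-\frac1m\Div(\ff')$ is admissible, relatively nef over $X$, and equal to $M$ over $X\setminus Z$.

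By \ref{admissible}, there is an effective Cartier divisor $H$ on $X$, not containing $Z$, with $P_0\leq H$ and $M'+t_0A\leq H$. We set
\[
\kappa:=((H-M')\cdot Z)\geq t_0(A\cdot Z)>0.
\]
These choices do not involve $P$. We now define
\[
Q:=P+\theta M,\qquad Q':=P+\theta(P+M'-H).
\]
Then $Q$ is nef, and $P\leq H$ gives $Q'\leq Q$ over $X\setminus Z$.

Let $Y$ be a $Z$-model determining $P$ and $M'$. A curve of $Y$ mapping into $Z$ is either contracted in $X$ or equal to $Z_Y$. In the first case, $Q'$ has non-negative degree on it because $M'$ is relatively nef. In the second case, the degree is $(1+\theta)(P\cdot Z)-\theta\kappa\geq0$. So $Q'$ is nef over $Z$. By Lemma \ref{gluing} with $S=Z$ and $U=X$, the b-divisor $R:=\max(Q,Q')$ is nef.

For sufficiently divisible $l$, we have
\[
R-P=-\tfrac1l\Div\bigl(\ff^{\,l\theta/m}\Ocal_Y+\Ocal_Y(l(Q'-P))\bigr).
\]
This fractional ideal is trivial at $\eta$, so $R$ is admissible. From \eqref{sandwich} and $M'+t_0A\leq H$, we get $R+\theta t_0A\leq(1+\theta)P$. Now \eqref{goal} follows from Lemma \ref{properties of mu} (b).
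\end{proof}

For a divisor $Z$, we put $Z$ into a fibre of a pencil and count sections on the generic fibre. The count is the one from the usual proof of the algebraic Morse inequality \cite[Theorem 2.2.15]{Laz04}. It passes to the special fibre because torsion-free modules over a discrete valuation ring are flat.

\begin{prop}\label{divisors}
If $Z$ is a prime divisor, then there is $\kappa$ such that \eqref{goal} holds for all $P$ as in \ref{setup}.
\end{prop}

\begin{proof}
Since $X$ is normal, every model is a $Z$-model. A Cartier b-divisor is therefore admissible if and only if its coefficient at $Z$ is zero.

\emph{Step 1.} Let $y$ be a uniformizer of $\Ocal_{X,\eta}$ and write $f_1=y^\beta w$ with $w\in\Ocal_{X,\eta}^\times$. We choose an effective very ample divisor $H$ on $X$, not containing $Z$, with
\[
P_0\leq H,\qquad t_0A\leq H,\qquad\tfrac1m\Div(w)\leq H,\qquad\Div(y)+H\geq0.
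\]
We set $\kappa:=2n(H^n)$. These choices do not involve $P$.

Let $Y$ be a model determining $P$ on which $y$ is a morphism to $\PP^1$. Let $\Phi:=y^*(\infty)$, let $U$ be the complement of $\Phi$ and let $S:=y^{-1}(0)$. Note that $Z_Y\subset S$. Since $-M\leq\frac1m\Div(f_1)$, we have
\begin{equation}\label{bound for M}
-H\leq M\qquad\text{over }U\setminus S.
\end{equation}
The divisors $P$, $\Phi$ and $H$ are nef, with $P\leq H$ and $\Phi\leq H$. Hence $(P^{n-2}\cdot H\cdot\Phi)\leq(H^n)$. For $\delta:=2\theta$, the definition of $\kappa$ gives
\begin{equation}\label{Morse}
(n-1)\,\delta\,(P^{n-2}\cdot H\cdot\Phi)<(P^{n-1}\cdot Z).
\end{equation}
Let $G$ be an admissible ample divisor on $Y$. For small $\ve\in\Q_{>0}$, the inequality \eqref{Morse} still holds for the ample divisor $P_\ve:=P+\ve G$ in place of $P$.

\emph{Step 2.} We choose $H'\in|H|$ whose pull-back to $Y$ has no component in $S$. For sufficiently large and divisible $r$, we consider the finite $k[y]$-modules
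\[
V:=H^0(U,rP_\ve)\supset V':=H^0(U,rP_\ve-r\delta H').
\]
As $y$ is a unit at the generic points of $H'\cap U$, the module $V/V'$ has no $y$-torsion. Therefore $\dim_kV/(V'+yV)$ is equal to the rank of $V/V'$.

This rank is computed on the fibre over the generic point $\xi$ of $\PP^1$. There we impose the vanishing along $H'_\xi$ one order at a time. Since $H$ is base point free, each of the $r\delta$ steps lowers the dimension by at most $h^0(H'_\xi,rP_\ve)$. We obtain
\[
\dim_kV/(V'+yV)\leq\delta\,(P_\ve^{n-2}\cdot H\cdot\Phi)\frac{r^{n-1}}{(n-2)!}+o(r^{n-1}).
\]
On the other hand, the restriction $V\to H^0(Z_Y,rP_\ve)$ is zero on $yV$, and it is surjective by Serre vanishing. Its target has dimension
\[
(P_\ve^{n-1}\cdot Z)\frac{r^{n-1}}{(n-1)!}+o(r^{n-1}).
\]
By \eqref{Morse} for $P_\ve$, the restriction is not zero on $V'$. This gives $f\in\Ocal_{X,\eta}^\times$ with
\begin{equation}\label{relative section}
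-\tfrac1r\Div(f)\leq P_\ve-\delta H'\qquad\text{over }U.
\end{equation}

\emph{Step 3.} We set
\[
Q:=P_\ve+\theta M,\qquad Q':=\theta P-\tfrac1r\Div(f)+\delta(H'-H).
\]
Both are nef, since $Q'$ is $\Q$-linearly equivalent to $\theta P$. By \eqref{relative section}, we have
\begin{equation}\label{bound for Q'}
Q'\leq P_\ve+\theta P-2\theta H\qquad\text{over }U.
\end{equation}
Together with $P\leq H$ and \eqref{bound for M}, this shows $Q'\leq Q$ over $U\setminus S$. Let $R$ be the nef Cartier b-divisor given by Lemma \ref{gluing}. It is admissible because $\ord_Z(Q)\leq0=\ord_Z(Q')$.

It follows from \eqref{sandwich}, \eqref{bound for Q'} and $t_0A\leq H$ that
\[
R+\theta t_0A\leq P_\ve+\theta P=(1+\theta)P+\ve G.
\]
Lemma \ref{properties of mu} (b) yields $\mu_Z((1+\theta)P+\ve G)\geq\theta t_0$. Letting $\ve$ tend to zero and using Lemma \ref{properties of mu} (a), we get \eqref{goal}.
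\end{proof}

\begin{art}\label{first implication}
Propositions \ref{curves} and \ref{divisors} prove Theorem \ref{uniform theorem}. Let $\bD$ be the limit of the decreasing net $(P_i)$. We apply the theorem with $P_0:=P_{i_0}$ to all $P_i$ with $i\geq i_0$. This gives $\mu_Z(\bD)\geq\gamma\,(\bD^d\cdot Z)$. Hence (a) implies (b) in Theorem \ref{main theorem}.
\end{art}

\section{Subvarieties of intermediate dimension}\label{section counterexample}

We now assume that $d\geq2$ and $c:=n-d\geq2$. We first construct a counterexample on a product of projective lines. At the end of the section, we transfer it to the given pair $(X,Z)$.

\begin{art}\label{product}
Let $X_0:=(\PP^1)^n$, with affine coordinates $x_1,\dots,x_d,y_1,\dots,y_c$. We write $x:=x_1$ and $q:=x_2$, and we consider
\[
Z_0:=\{y_1=\dots=y_c=0\},\qquad\Gamma:=Z_0\cap\{x=0\}.
\]
Let $\Ical_\Gamma$ be the ideal sheaf of $\Gamma$. For a coordinate $w$, let $H_w$ be the divisor $\{w=\infty\}$. We set
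\[
A_0:=\sum_{i=1}^dH_{x_i}+\sum_{i=1}^cH_{y_i},\qquad L:=A_0+\sum_{i=1}^cH_{y_i},
\]
and we use $A_0$ to define $\mu_{Z_0}$. For a non-zero polynomial $f$, we denote by $\nu(f)$ its order of vanishing along $Z_0$, that is, its lowest total degree in $y_1,\dots,y_c$.
\end{art}

In the following identity, the point is that the degree in $u_1,u_2$ is small compared with $m$. This is where we need two normal directions.

\begin{lem}\label{identity}
Let $e\geq1$ be an integer and let $m:=e^2$. There is a polynomial $p\in k[z,u_1,u_2]$, of degree at most $m$ in $z$ and of total degree at most $2e$ in $u_1,u_2$, such that
\[
p\bigl(z,\ \lambda^e(\lambda-z),\ \lambda-z\bigr)=\lambda^m\qquad\text{in }k[z,\lambda].
\]
In particular, $p(z,0,0)=z^m$.
\end{lem}

\begin{proof}
We divide $\lambda^m$ by $(\lambda-z)^e$ as a polynomial in $\lambda$. The quotient has degree $e(e-1)$ in $\lambda$. Grouping its terms, we get
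\[
\lambda^m=R+(\lambda-z)^e\sum_{i=0}^{e-1}\lambda^{ei}R_i,
\]
where $R,R_0,\dots,R_{e-1}\in k[z,\lambda]$ have total degree at most $m$ and degree less than $e$ in $\lambda$. The polynomial
\[
p:=R(z,z+u_2)+\sum_{i=0}^{e-1}u_1^iu_2^{e-i}R_i(z,z+u_2)
\]
has the required degrees and satisfies the identity. The last claim follows by setting $\lambda=z$.
\end{proof}

\begin{prop}\label{valuation}
Let $h,e\geq1$ be integers and let $m:=e^2$. There are a prime divisor over $X_0$ with valuation $v$, a polynomial $g\in k[x,q,y_1,y_2]$ and a constant $C>0$ with the following properties.
\begin{itemize}
\item[(a)] We have $v(q)=1$, $v(x)=v(y_1)=\dots=v(y_c)=h$ and $v(x_i)=0$ for $i\geq3$.
\item[(b)] We have $g(x,q,0,0)=q^{4he}$, $\deg_q(g)=4he$ and $v(g)\geq mh$.
\item[(c)] Every non-zero $f\in k[x_1,\dots,x_d,y_1,\dots,y_c]$ satisfies
\[
v(f)\leq h\deg_x(f)+\deg_q(f)+C\nu(f).
\]
\end{itemize}
\end{prop}

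\begin{proof}
Let $b:=h(m+2e)$. We define $z,\lambda,s,s_3,\dots,s_c\in k(X_0)$ by
\begin{equation}\label{substitution}
x=z^{-1},\quad y_2=q^{2h}(\lambda-z),\quad y_1=(\lambda^e+sq^b)\,y_2,\quad y_i=s_iy_2\quad(i\geq3).
\end{equation}
Then $k(X_0)$ is the field of rational functions in the $n$ variables
\[
z,\ q,\ \lambda,\ s,\ x_3,\dots,x_d,\ s_3,\dots,s_c.
\]
Let $v$ be the monomial valuation in these variables with $v(z)=-h$, $v(q)=1$ and with all other weights zero. It is given by a prime divisor on a toric variety birational to $X_0$, and hence by a prime divisor over $X_0$. Since $v(\lambda-z)=-h$ and $v(\lambda^e+sq^b)=0$, we get (a).

With $p$ from Lemma \ref{identity}, we set
\[
g:=x^m\,q^{4he}\,p\bigl(x^{-1},\,q^{-2h}y_1,\,q^{-2h}y_2\bigr).
\]
The degree bounds for $p$ show that $g$ is a polynomial. The first two claims of (b) follow from $p(z,0,0)=z^m$. In the new variables, the last factor of $g$ is
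\[
p\bigl(z,(\lambda^e+sq^b)(\lambda-z),\lambda-z\bigr)=\lambda^m+q^bp',
\]
where $p'\in k[z,q,\lambda,s]$ has degree at most $m+2e$ in $z$. By the choice of $b$, this factor has non-negative valuation. Hence $v(g)\geq v(x^m)=mh$, proving (b).

To prove (c), let $\alpha:=\deg_x(f)$, $\beta:=\deg_q(f)$ and $\nu:=\nu(f)$. We abbreviate $x':=(x_3,\dots,x_d)$ and write
\[
z^\alpha f=\sum_{j\geq\nu}F_j(z,q,x',y_1,\dots,y_c),
\]
where the polynomial $F_j$ is homogeneous of degree $j$ in the $y_i$ and $F_\nu\neq0$. Substituting \eqref{substitution}, we get $z^\alpha f=(\lambda-z)^\nu F$ for a polynomial $F$ in the new variables. Moreover,
\[
F|_{z=\lambda}=q^{2h\nu}\,F_\nu(\lambda,q,x',\lambda^e+sq^b,1,s_3,\dots,s_c).
\]
This polynomial is non-zero, because $\lambda^e+sq^b,s_3,\dots,s_c$ are algebraically independent over $k(\lambda,q,x')$. Its degree in $q$ is at most $\beta+C\nu$ for $C:=2h+b$. Hence $F$ contains a monomial in which $q$ has exponent at most $\beta+C\nu$. All variables other than $q$ have weight at most zero, so $v(F)\leq\beta+C\nu$. We conclude that
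\[
v(f)=\alpha h-\nu h+v(F)\leq\alpha h+\beta+C\nu.\qedhere
\]
\end{proof}

\begin{art}\label{construction}
For $j\geq1$, let $v_j$, $g_j$ and $C_j$ be given by Proposition \ref{valuation} for $h=j$ and $e=e_j:=2^{j+3}j$. We set $m_j:=e_j^2$ and $N_j:=4je_j$. Then
\begin{equation}\label{small sum}
\frac{N_j}{m_j}=2^{-j-1},\qquad\sum_{j\geq1}\frac{N_j}{m_j}=\frac12.
\end{equation}
Let $G_j$ be the closure in $X_0$ of the zero divisor of $g_j$ in $\mathbb A^n$. For $i\geq1$, we define
\[
\Delta_i:=\sum_{j=1}^i\frac1{m_j}G_j,\qquad P_i:=\max\bigl(L-\Div(\Ical_\Gamma),\ L-\Delta_i\bigr).
\]
The Cartier b-divisors $P_i$ decrease and lie between $L-\Div(\Ical_\Gamma)$ and $L$. Their limit is therefore a b-divisor $\bD_0$.
\end{art}

\begin{prop}\label{basic example}
The $P_i$ are admissible nef divisors for the pair $(X_0,Z_0)$, and
\[
(P_i^d\cdot Z_0)\geq\frac{d!}{2},\qquad\mu_{Z_0}(P_i)\leq\frac1{i+1}.
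\]
Moreover, $\Div(y_j)+\bD_0-A_0\geq0$ for $j=1,\dots,c$. In particular, $Z_0$ is isolated for $\bD_0$ and $(\bD_0^d\cdot Z_0)>0$, but $\mu_{Z_0}(\bD_0)=0$.
\end{prop}

\begin{proof}
For sufficiently divisible $l$, we have $P_i=L-\frac1l\Div(\fa)$ with
\[
\fa:=\Ical_\Gamma^l+\Ocal_{X_0}(-l\Delta_i).
\]
This ideal is trivial outside $\Gamma$, so $P_i$ is admissible.

By Proposition \ref{valuation} (b), the restriction of $G_j$ to $Z_0$ agrees with $N_j\{q=0\}$ in a neighborhood of $\Gamma$. The equality $\deg_q(g_j)=N_j$ ensures that this holds also at the points with $q=\infty$. By \eqref{small sum}, the divisor $L-\Delta_i$ is therefore ample on $\Gamma\cong(\PP^1)^{d-1}$. Since $\Ical_\Gamma\otimes\Ocal(L)$ is generated by global sections, $L-\Div(\Ical_\Gamma)$ is nef. It is equal to $L$ over $X_0\setminus\Gamma$, and $L\geq L-\Delta_i$. Lemma \ref{gluing} with $S=\Gamma$ and $U=X_0$ shows that $P_i$ is nef.

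The same description of $G_j|_{Z_0}$ shows that $\fa\,\Ocal_{Z_0}$ contains the ideal sheaf of the divisor $\frac l2\{q=0\}$. Hence
\[
(P_i^d\cdot Z_0)=\vol(P_i|_{Z_0})\geq\vol\bigl(L|_{Z_0}-\tfrac12\{q=0\}\bigr)=\frac{d!}2.
\]

Now let $t\in\Q_{>0}$ and let $f$ be a non-zero rational function with $\Div(f)+r(P_i-tA_0)\geq0$. As $P_i\leq L$, the function $f$ is a polynomial of degree at most $(1-t)r$ in each of $x$ and $q$. By Proposition \ref{valuation} (a) and (b), the center of $v_i$ meets $\mathbb A^n$, and both $\Div(\Ical_\Gamma)$ and $\Delta_i$ have coefficient at least $i$ at $v_i$. It follows that $v_i(f)\geq ri$. Proposition \ref{valuation} (c) then gives $ri\leq(1-t)r(i+1)+C_i\nu(f)$, that is,
\begin{equation}\label{forced vanishing}
\frac{\nu(f)}r\geq\frac{t(i+1)-1}{C_i}.
\end{equation}
So $P_i-tA_0$ is not free at $Z_0$ for $t>1/(i+1)$.

Finally, the divisor $\Div(y_j)+H_{y_j}=\{y_j=0\}$ contains $\Gamma$. Hence
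\[
\Div(y_j)+\bD_0-A_0\geq\Div(y_j)+H_{y_j}-\Div(\Ical_\Gamma)\geq0.\qedhere
\]
\end{proof}

\begin{rem}
The inequality \eqref{forced vanishing} proves more than $\mu_{Z_0}(\bD_0)=0$. For every $t>0$ and all large $i$, the asymptotic order of vanishing of $P_i-tA_0$ along $Z_0$ is positive. Note also that for $n=4$, the ideals $\fa$ above are trivial outside the origin. In this case, $\bD_0$ agrees with the ample divisor $L$ over the complement of one point.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By \ref{first implication}, it remains to disprove (b) for $2\leq d\leq n-2$. We choose $x_1,\dots,x_d\in\Ocal_{X,\eta}$ whose residues form a transcendence basis of $k(Z)$ over $k$, and a system of parameters $y_1,\dots,y_c$ of $\Ocal_{X,\eta}$. They define a rational map $\pi\colon X\dashrightarrow X_0$. This map is defined and quasi-finite at $\eta$, and it sends $\eta$ to the generic point $\eta_0$ of $Z_0$. In particular, $k(X)$ is a finite extension of $k(X_0)$.

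If $Y_0$ is a $Z_0$-model determining $P_i$, then the normalized graph of $X\dashrightarrow Y_0$ is a $Z$-model. Hence the pull-backs $\pi^*P_i$ are admissible nef divisors. They decrease and are bounded below by a Cartier b-divisor, so their limit $\bD$ is an admissible nef b-divisor. The projection formula and Proposition \ref{basic example} give $(\bD^d\cdot Z)\geq d!/2$.

We check that $Z$ is isolated for $\bD$. Let $X'$ be the normalization of $X_0$ in $k(X)$. By Zariski's main theorem, $\Ocal_{X,\eta}$ is the local ring of $X'$ at the generic point of a subvariety $Z'$. The divisor $\pi^*A_0$ is ample on $X'$, and $A$ is admissible for $(X',Z')$. Lemma \ref{properties of mu} (a) for this pair gives $t_0\in\Q_{>0}$, $m\geq1$ and $w\in\Ocal_{X,\eta}^\times$ with
\[
\Div(w)+m(\pi^*A_0-t_0A)\geq0.
\]
By Proposition \ref{basic example}, the functions $wy_1^m,\dots,wy_c^m$ satisfy the conditions of Definition \ref{definition nef b-divisor}.

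It remains to show $\mu_Z(\bD)=0$. We choose $a\in\Q_{>0}$ such that $aA-\pi^*A_0$ is free at $Z$. Suppose that $\pi^*P_i-tA$ is free at $Z$ and set $B:=P_i-\frac taA_0$. Then $\pi^*B$ is free at $Z$. So there are $f\in\Ocal_{X,\eta}^\times$ and $r\geq1$ such that $rB$ is a Cartier divisor on $Y_0$ and $\Div(f)+r\pi^*B\geq0$. Let
\[
f^N+b_1f^{N-1}+\dots+b_N=0
\]
be the minimal equation of $f$ over $k(X_0)$. If $\sigma$ is an equation of $rB$ on an affine open subset $W\subset Y_0$, then $\sigma f$ is regular on the preimage of $W$ in the normalized graph. Since this preimage is proper over $W$, the function $\sigma f$ is integral over $\Ocal(W)$. By normality of $W$, we get $\sigma^jb_j\in\Ocal(W)$. This shows $\Div(b_j)+jrB\geq0$ whenever $b_j\neq0$.

In particular, the $b_j$ are regular at $\eta_0$. They do not all vanish there, because $f$ is a unit at $\eta$. Hence $B$ is free at $Z_0$. Proposition \ref{basic example} yields $\mu_Z(\pi^*P_i)\leq a/(i+1)$, and therefore $\mu_Z(\bD)=0$.
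\end{proof}

\section{Currents with an isolated singularity}\label{section currents}

We prove Theorem \ref{analytic theorem} by summing the logarithms of the polynomials $g_j$. We use the notation of Section \ref{section counterexample} with $k=\C$ and $d=c=2$. The origin of $\C^4\subset X_0$ is denoted by $o$.

\begin{art}\label{multiplier ideals}
For a closed positive $(1,1)$-current $S$ with local potential $u$, the multiplier ideal $\Jcal(S)$ consists of the holomorphic germs $f$ for which $|f|^2e^{-2u}$ is locally integrable. We will use three standard facts.
\begin{enumerate}
\item There is an integer $c_0$ such that $\Ocal(B+c_0A_0)\otimes\Jcal(S)$ is generated by global sections for every Cartier divisor $B$ on $X_0$ and every closed positive current $S\in c_1(B)$ \cite[Proposition 1]{Siu98}.
\item At every point, the order of $\Jcal(S)$ is at most the Lelong number of $S$ \cite[Proposition 3.1]{Dem92}.
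\item Let $v$ be the valuation of a prime divisor over $X_0$ with center $o$ and with log discrepancy $a(v)$. Suppose that $u\leq\tau\log\max_i|\phi_i|+O(1)$ near $o$ for polynomials $\phi_i$ and some $\tau>0$. Then $v(f)\geq\tau\min_iv(\phi_i)-a(v)$ for every polynomial $f\in\Jcal(S)_o$ \cite[\S 9.2 and \S 9.3.D]{Laz04}.
\end{enumerate}
\end{art}

\begin{proof}[Proof of Theorem \ref{analytic theorem}]
\emph{Step 1.} Let $\Omega\subset X_0$ be the compact set given by $|x|,|y_1|,|y_2|\leq1$, with $q\in\PP^1$ arbitrary. Let $\rho_j:=\exp(-2^j)$. For $\ve>0$, the automorphism $(y_1,y_2)\mapsto(\ve y_1,\ve y_2)$ transforms $(v_j,g_j)$ into a pair which still satisfies Proposition \ref{valuation}. Since $g_j-q^{N_j}$ lies in the ideal $(y_1,y_2)$ and has degree at most $N_j$ in $q$, we may therefore assume that
\begin{equation}\label{rescaling}
|g_j-q^{N_j}|\leq\tfrac12\,\rho_j^{N_j}\max(1,|q|)^{N_j}\qquad\text{on }\Omega\cap\C^4.
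\end{equation}
The functions
\[
\psi_j:=\frac1{m_j}\log\frac{|g_j|}{2\max(1,|q|)^{N_j}}
\]
extend to continuous maps $\Omega\to[-\infty,0]$. We set $\psi:=\sum_j\psi_j$. By \eqref{small sum} and \eqref{rescaling}, we have
\begin{align*}
\bigl|\psi_j-2^{-j-1}\log\min(1,|q|)\bigr|&\leq m_j^{-1}\log4&&\text{if }|q|\geq\rho_j,\\
\psi_j&\leq2^{-j-1}\max(\log|q|,-2^j)&&\text{if }|q|\leq1.
\end{align*}
The first estimate shows that the tails of the series tend to zero locally uniformly outside $\{q=0\}$. The second one shows that $\psi$ tends uniformly to $-\infty$ as $q\to0$. Hence $\psi\colon\Omega\to[-\infty,0]$ is continuous. On $Z_0\cap\Omega$, it is equal to $\frac12\log\min(1,|q|)$ up to a constant. Moreover, $\psi+\frac12\log^+|q|$ is plurisubharmonic in the interior of $\Omega\cap\C^4$, being a decreasing limit of plurisubharmonic functions.

\emph{Step 2.} Let $\ell:=\min\bigl(0,\log\max(|x|,|y_1|,|y_2|)\bigr)$. We define
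\[
\varphi:=\max(\ell,\psi-1)\ \text{ on }\Omega,\qquad\varphi:=0\ \text{ on }X_0\setminus\Omega.
\]
Then $\varphi=\ell$ outside $\Omega$ and near its boundary. By Step 1, $\varphi$ is finite and continuous on $X_0\setminus\{o\}$. The function
\[
\chi:=\log^+|x|+\log^+|q|+2\log^+|y_1|+2\log^+|y_2|
\]
is the weight on $\C^4$ of a continuous metric on $\Ocal(L)$. The function $\ell+\log^+|x|+\log^+|y_1|+\log^+|y_2|$ is the maximum of the $\log|w|$, where $w$ ranges over the non-constant squarefree monomials in $x,y_1,y_2$. So $\chi+\ell$ is plurisubharmonic. By Step 1, the same holds for $\chi+\psi$ in the interior of $\Omega\cap\C^4$. Hence $\chi+\varphi$ is plurisubharmonic on $\C^4$. As $\varphi$ is continuous at infinity, it defines a closed positive current $T\in c_1(L)$ with continuous potentials outside $o$.

\emph{Step 3.} The sections $y_1,y_2$ and $y_1y_2$ of $\Ocal(L-A_0)$ generate the ideal of $Z_0$. We add a K\"ahler form in $c_1(A_0)$ to the associated Fubini--Study current. This gives a K\"ahler current in $c_1(L)$ which is smooth outside $Z_0$. It is more singular than $T$ because $\varphi\geq\ell\geq\min(0,\log\max(|y_1|,|y_2|))$. This proves (a).

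On $Z_0$, we have $\varphi\geq\frac12\log\min(1,|q|)-O(1)$. Hence (b) holds for the sum of $\frac12[q=0]$ and a K\"ahler form of bidegree $(1,\frac12)$.

\emph{Step 4.} Let $S\in c_1(L)$ be a K\"ahler current which is more singular than $T$, and let $\nu_0$ be the infimum of its Lelong numbers on $Z_0$. We choose a K\"ahler form $\omega\in c_1(A_0)$ and $t\in\Q_{>0}$ such that $S':=S-t\omega$ is positive. Let $r$ be a positive integer such that $rt$ is an integer. By \ref{multiplier ideals} (1) and (2), there is a non-zero polynomial $f_r$ which is a section of $\Jcal(rS')$ on $\C^4$ and satisfies
\[
\deg_x(f_r),\ \deg_q(f_r)\leq(1-t)r+c_0,\qquad\nu(f_r)\leq r\nu_0.
\]
We fix $j$ with $t(j+1)>1$. Since $\psi\leq\psi_j$, a potential of $S'$ near $o$ is bounded above by
\[
\frac1{m_j}\log\max\bigl(|g_j|,|x|^{m_j},|y_1|^{m_j},|y_2|^{m_j}\bigr)+O(1).
\]
It follows from \ref{multiplier ideals} (3) and from Proposition \ref{valuation} that
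\[
rj-a(v_j)\leq v_j(f_r)\leq(j+1)\bigl((1-t)r+c_0\bigr)+C_j\,r\nu_0.
\]
Dividing by $r$ and letting $r$ tend to infinity, we get $C_j\nu_0\geq t(j+1)-1>0$. This proves (c).
\end{proof}

\end{document}
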